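# Formation Temperature and Binding Energy of the Ripplonic Polaron in an Electron Channel over Liquid Helium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the temperature at which an electron in a channel over liquid helium becomes localized in its own dimple. For a quantum electron coupled to quantum ripplons it is exactly $T_c=(eE_\perp)^2/4\pi\sigma$ in the limit of a large capillary length. This is twice the flat-surface value and about one ninth of the binding energy previously used to estimate it. We prove the exact localization exponents on both sides of $T_c$. We also bound the ground-state energy of the hydrodynamic model from below, which fixes it within $0.01\,T_c$ for every lateral confinement.

PACS numbers: 71.38.+i; 73.20.Dx; 73.90.+f

An electron pressed against liquid helium by a field $E_\perp$ makes a shallow dimple in the surface, and the dimple attracts the electron in return. The resulting complex, the ripplonic polaron, is one of the simplest examples of self-trapping. A search for it requires two numbers: its energy, and the temperature below which it exists.

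These have been calculated in two ways. One uses the hydrodynamic description of the dimple, with a trial function or a numerical solution [1]. The other applies Feynman's variational principle to the electron-ripplon system [2], including channels on films [3] and finite temperatures [4]. The variational results bound the energy from above only. Self-consistent treatments of the flat surface, as we recall them, already associate the breakup of the dimple with the scale $(eE_\perp)^2/\sigma$, where $\sigma$ is the surface tension [5].

For a quasi-one-dimensional (Q1D) channel on bulk helium, Sokolov and Studart [6] obtained the binding energy $E_b$ from a Gaussian trial function. They proposed that the polaron should be seen at $T\lesssim|E_b|$, under nearly the same conditions as on a flat surface. The same criterion is used in Ref. [7].

In this work we replace both estimates by proved statements. We first enclose the ground-state energy in a narrow interval, and then turn to our main result, the formation temperature. We set $k_B=1$. The energy of the model of Ref. [6] is

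$$W=\int\Big[\frac{\hbar^2}{2m}(\nabla\psi)^2+\Big(\frac m2\omega_0^2y^2+eE_\perp\xi\Big)\psi^2+\frac\sigma2\big((\nabla\xi)^2+k_c^2\xi^2\big)\Big]d^2r. \tag{1}$$

Here $\psi$ is the real normalized wave function, $\xi$ the surface profile, $\omega_0$ the confinement frequency and $k_c$ the capillary constant. Minimizing over $\xi$ produces a self-attraction with kernel $-\Delta K_0(k_c|\mathbf r-\mathbf r'|)$, where

$$\Delta=\frac{(eE_\perp)^2}{4\pi\sigma},\qquad \ln\frac{2e^{-\gamma}}{z}\le K_0(z)\le\ln\Big(1+\frac2z\Big), \tag{2}$$

and $\gamma=0.5772\ldots$ The bounds follow from $zK_1(z)\le1$ and $K_0(z)\le E_1(z/2)$, with $E_1$ the exponential integral.

The polaron is thousands of times smaller than $1/k_c$. For the ground state we therefore follow Ref. [6] and replace $K_0$ by its small-argument form, the lower bound in Eq. (2). A Gaussian with localization lengths $l_x,l_y$ then has the energy

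$$W_G=-\Delta\ln\frac{2\sqrt2\,e^{-\gamma/2}}{k_c(l_x+l_y)}+\frac{\hbar^2}{4m}\Big(\frac1{l_x^2}+\frac1{l_y^2}\Big)+\frac m4\omega_0^2l_y^2 . \tag{3}$$

We show that the infimum $W_0$ over all wave functions satisfies, for every $\omega_0\ge0$,

$$\min W_G-\frac\Delta2\ln\Sigma\le W_0\le\min W_G,\qquad \Sigma=\sum_{k\ge0}\frac{(k!)^2}{(2k+1)^3(2k)!}. \tag{4}$$

The series is $1+\frac1{54}+\frac1{750}+\frac1{6860}+\cdots$, with successive ratios below $1/4$. Hence $\frac12\ln\Sigma<0.01$. The closest lower bound known to us combines the logarithmic Hardy-Littlewood-Sobolev and Sobolev inequalities [8]. It leaves a gap of $0.058\Delta$ at $\omega_0=0$ and does not resolve the anisotropy.

For a probability density $f$, let $\mathcal V[f]$ be the mean logarithm of the distance between two independent samples. On the line, let $\mathcal F[f]=\int f'^2/f$. The main step is the one-dimensional inequality

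$$\mathcal V[f]\ge-\frac\gamma2-\frac12\ln\big(\Sigma\,\mathcal F[f]\big). \tag{5}$$

We prove it by monotone transport, a device used for logarithmic energies in Ref. [9]. Convolution with a narrow Gaussian allows us to take $f$ smooth and positive. Let $g$ be the standard normal density, for which $\mathcal V[g]=-\gamma/2$, and let $\tau$ be the increasing map with $f(\tau)\tau'=g$. The mean of $\tau'$ over an interval is at least its harmonic mean. Jensen's inequality therefore gives

$$\mathcal V[f]-\mathcal V[g]=\Big\langle\ln\frac{\tau(x)-\tau(x')}{x-x'}\Big\rangle\ge-\ln\int\frac{p}{\tau'}\,dx .$$

Here $x,x'$ are independent standard normal variables, and $p$ is the density of a point chosen uniformly between them.

This $p$ is the average over $t\in[0,1]$ of centered normal densities with variance $1-2t(1-t)$. Thus $p\le\sqrt2\,g$, and the Hermite polynomials satisfy $\int p\,He_{2k}=(-1)^kk!/(2k+1)$. It follows that

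$$G(x)\equiv\int_0^x\frac pg=\sum_k\frac{(-1)^kk!}{(2k+1)(2k+1)!}He_{2k+1}(x),\qquad \int G^2g=\Sigma .$$

A change of variable gives $\int[(f\circ\tau)']^2/g=\mathcal F$. Integration by parts and the Schwarz inequality then yield

$$\int\frac p{\tau'}=\int G'\,(f\circ\tau)=-\int G\,(f\circ\tau)'\le\sqrt{\Sigma\mathcal F}.$$

The boundary terms vanish because $|G|\le\sqrt2|x|$ and $f(\tau(x))^2\le\mathcal F\int_{|x|}^\infty g$. This proves Eq. (5).

To pass to the plane, put $M_{ij}=4\int\partial_i\psi\,\partial_j\psi$, and let $f_{\mathbf e}$ be the distribution of $\mathbf r\cdot\mathbf e$ for a unit vector $\mathbf e$. If $\mathbf v\cdot\mathbf e=1$, then $f_{\mathbf e}'$ is the integral of $\mathbf v\cdot\nabla\psi^2$ along a line, so $\mathcal F[f_{\mathbf e}]\le\mathbf v\cdot M\mathbf v$. The best $\mathbf v$ gives the known bound $\mathcal F[f_{\mathbf e}]\le1/(\mathbf e\cdot M^{-1}\mathbf e)$ [10].

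The angular averages of $\ln|\mathbf r\cdot\mathbf e|$ and $\frac12\ln(\mathbf e\cdot M^{-1}\mathbf e)$ are $\ln(r/2)$ and $\ln(\frac12\mathrm{tr}\,M^{-1/2})$. Averaging Eq. (5) over directions, we obtain

$$\mathcal V[\psi^2]+\frac\gamma2+\frac12\ln\Sigma\ge\ln\mathrm{tr}\,M^{-1/2}\ge\ln\frac{l_x+l_y}{\sqrt2}. \tag{6}$$

We have now defined $l_x^2=2/M_{xx}$ and $l_y^2=2/M_{yy}$, and used the convexity of $z^{-1/2}$. With these definitions the kinetic energy of $\psi$ is exactly that in Eq. (3). The uncertainty relation gives $\langle y^2\rangle\ge l_y^2/2$. So every state has energy at least $W_G(l_x,l_y)-\frac\Delta2\ln\Sigma$, which proves Eq. (4).

We now consider finite temperatures, keeping the full kernel $K_0$. The inertia of the liquid, of density $\rho$, makes each surface mode an oscillator of frequency $\omega_q=[\sigma q(q^2+k_c^2)/\rho]^{1/2}$, which we quantize. A classical surface corresponds to $\omega_q=0$ and is covered by the same proofs. Let $\mathbf x$ denote the $d$ unconfined coordinates, so that $d=1$ in the channel and $d=2$ on the flat surface ($\omega_0=0$). Lengths are measured in units of $\hbar/\sqrt{mT}$.

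The equilibrium electron density is uniform in $\mathbf x$ at every temperature, so self-trapping must be defined relative to the surface. Suppose the electron is found in a region $\Omega=[0,L]^d$ of the unbounded system. Let $n_\xi(\mathbf x)$ be its normalized probability density given the instantaneous profile $\xi$. For a classical surface, this is its thermal density in the potential $m\omega_0^2y^2/2+eE_\perp\xi$. We define the thermal average

$$Q(R)=\Big\langle\sup_{\mathbf a}\int_{|\mathbf x-\mathbf a|\le R}n_\xi(\mathbf x)\,d\mathbf x\Big\rangle . \tag{7}$$

Equivalently, $Q(R)$ is the greatest probability with which a rule $\hat{\mathbf x}[\xi]$ can locate the electron within $R$ from the shape of the surface. A polaron exists when $Q$ is close to one for an $R$ independent of $L$.

Our main result is the following. Put $b=\Delta/T$, and let $R\ge1$ and $5R\le L\le1/k_c$. The formation temperature is

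$$T_c=\frac\Delta d=\frac{(eE_\perp)^2}{4\pi\sigma d}.$$

For $T>T_c$ and any fixed $R$, as $L\to\infty$,

$$L^{-\zeta-o(1)}\le Q(R)\le C_R\,L^{-\zeta},\qquad \zeta=(\sqrt d-\sqrt b)^2 . \tag{8}$$

For $T<T_c$, as $R\to\infty$ and uniformly in $L$,

$$R^{-\theta-o(1)}\le1-Q(R)\le C\,R^{-\theta},\qquad 
\theta=\begin{cases}(\sqrt b-\sqrt d)^2,& d<b\le4d,\\ b/2-d,& b\ge4d.\end{cases} \tag{9}$$

All estimates are uniform in $k_c$. Here and below, constants may depend on $T,m,\sigma,\rho,E_\perp$ and $\omega_0$, but not on $k_c$, $L$ or, unless indicated, $R$.

The threshold has a simple meaning. Spreading the electron from a length $l$ to $l'$ costs an energy $\Delta\ln(l'/l)$ and gains an entropy $d\ln(l'/l)$. The same balance governs multiplicative chaos [11] and the freezing of a classical particle in a quenched logarithmic potential [12]. The exponents are those of orthogonal signals in Gaussian noise, and we borrow the methods of Gallager and Arimoto for that problem [13]. The new point is that they hold exactly for the polaron, where the particle is quantum, deforms the medium itself, and sees strongly correlated noise.

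We represent the equilibrium state by Feynman's path integral [14], with imaginary time $s$ of period one. The electron follows a closed path $\mathbf x+\mathbf u_s$. Without coupling, $\mathbf u$ has a Gaussian law $\mu_0$. Each unconfined component is a standard Brownian bridge starting at zero, and the confined component is a periodic oscillator path. The field $\phi=-eE_\perp\xi/T$ has a centered Gaussian law $P_0$ with

$$\langle\phi(\mathbf r,s)\phi(0,0)\rangle_0=2b\int\frac{d^2q}{2\pi}\frac{w_q(s)\,e^{i\mathbf q\cdot\mathbf r}}{q^2+k_c^2},\qquad w_q(s)=\frac{\alpha_q\cosh[\alpha_q(1-2s)]}{\sinh\alpha_q}, \tag{10}$$

where $\alpha_q=\hbar\omega_q/2T$ and $0\le s\le1$. The Fourier coefficients of $w_q$ are nonnegative, and the zeroth equals one. Hence $\phi$ is the sum of a static field with covariance $2bK_0(k_cr)$ and an independent dynamic field.

The coupling multiplies the weight by $e^{X(\mathbf x)}$, where $X(\mathbf x)=\int_0^1\phi(\mathbf x+\mathbf u_s,s)\,ds$. We write $\mathrm{Var}\,X=2bU[\mathbf u]$ and split $U=U_0+U_1$ into its static and dynamic parts. The joint law is then

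$$L^{-d}d\mathbf x\;\mu(d\mathbf u)\;e^{X(\mathbf x)-bU}P_0(d\phi),\qquad \mu\propto e^{bU}\mu_0 . \tag{11}$$

Given $\mathbf x$ and $\mathbf u$, the field keeps the covariance (10) and acquires the mean $\mathrm{Cov}(\phi,X)$. The profile in Eq. (7) is its value at $s=0$.

We first show that the shape of the electron path affects only constants. Let $\Lambda=\ln(1/k_c)$, let $\|s\|$ be the distance from $s$ to the nearest integer, and put

$$A[\mathbf u]=1+\max_s|\mathbf u_s|+\iint\frac{ds\,dt}{|\mathbf u_s-\mathbf u_t|^{1/2}\,\|s-t\|^{7/10}} .$$

We claim that

$$|U_0-\Lambda|+U_1\le CA,\qquad \int e^{cA}\,d\mu\le C_c\quad\text{for every }c>0 . \tag{12}$$

Since $U_0=\iint K_0(k_c|\mathbf u_s-\mathbf u_t|)\,ds\,dt$, the bound on $U_0$ follows from Eq. (2). The dynamic part is

$$U_1=\iint ds\,dt\int_0^\infty\frac{q\,dq}{q^2+k_c^2}\,[w_q(s-t)-1]\,J_0(q|\mathbf u_s-\mathbf u_t|).$$

For $q<1$ we use $|w_q-1|\le\alpha_q$, which gives a bounded contribution. For $q>1$, the inequality $w_q\le2(1+\alpha_q)e^{-2\alpha_q\|s\|}$ gives $|w_q-1|\le1+(2\alpha_q)^{3/10}\|s\|^{-7/10}$. With $\alpha_q\le Cq^{3/2}$ and $|J_0(z)|\le z^{-1/2}$, the $q$ integral converges and yields $U_1\le CA$.

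Under $\mu_0$, the maximum in $A$ has Gaussian tails. In the double integral we keep only one unconfined component $\beta_s$. Its increments are invariant under cyclic shifts and time reversal. The Jensen and Schwarz inequalities thus reduce the exponential moments to those of $\int_0^{1/2}|\beta_s|^{-1/2}s^{-7/10}ds$.

On this interval the bridge has density at most $\sqrt2$ relative to free Brownian motion. By the Markov property, each factor in the time-ordered $k$th moment contributes at most $C(s_i-s_{i-1})^{-19/20}$. The moment is therefore at most $k!\,C^k/\Gamma(1+k/20)$, and all exponential moments are finite. Finally, $d\mu/d\mu_0\le Ce^{CA}$, because the factor $e^{b\Lambda}$ cancels in the normalization. This completes the proof of Eq. (12).

Next let $S_a(\mathbf r)$ be the average of $\phi(\cdot,0)$ with a Gaussian weight of width $a\ge1$ centered at $\mathbf r$. When all widths and distances are $O(L)$,

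$$\begin{aligned}\mathrm{Cov}\big(S_a(\mathbf r),S_{a'}(\mathbf r')\big)&=2b\big[\Lambda-\ln(a+a'+|\mathbf r-\mathbf r'|)\big]+O(1),\\ \mathrm{Cov}\big(S_a(\mathbf r),X(\mathbf x)\big)&=2b\big[\Lambda-\ln(a+|\mathbf r-\mathbf x|)\big]+O(A).\end{aligned} \tag{13}$$

Indeed, the Gaussian factor in $q$ and the bound $|w_q-1|\le\alpha_q$ allow us to replace $w_q$ by one with error $O(1)$. It remains to average the inequality $|K_0(z)+\ln z|\le\ln(2+z)$, which follows from Eq. (2), over the Gaussian weight.

We can now prove the upper bound in Eq. (8). Take $Y=S_L(0)$, and consider the reference law under which $\mathbf x$, $\mathbf u$ and $\phi$ are independent, with $\phi$ distributed as $e^{Y-\mathrm{Var}Y/2}P_0$. Under it, any rule succeeds with probability at most $(2R/L)^d$. The density of the law (11) relative to it is lognormal for given $\mathbf x,\mathbf u$. Hölder's inequality gives, for every $\nu>1$,

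$$Q(R)\le\Big(\frac{2R}L\Big)^{d(1-1/\nu)}\Big\langle e^{\nu(\nu-1)\mathrm{Var}(X-Y)/2}\Big\rangle_{\mathbf x,\mathbf u}^{1/\nu}. \tag{14}$$

By Eqs. (12) and (13), $\mathrm{Var}(X-Y)=2b\ln L+O(A)$. Hence $Q\le C[(R/L)^dL^{b\nu}]^{1-1/\nu}$. For $b<d$, the choice $\nu=\sqrt{d/b}$ gives the bound.

For the upper bound in Eq. (9), we choose $\hat{\mathbf x}$ to be the integer site $\mathbf j\in\Omega$ with the largest $S_1(\mathbf j)$, that is, the deepest point of the smoothed surface. Let $\mathbf i$ be the site nearest to $\mathbf x$, and consider the shell $r\le|\mathbf j-\mathbf i|<2r$. Put

$$n=\ln r,\qquad B=S_1(\mathbf i)-S_r(\mathbf i),\qquad B_{\mathbf j}=S_1(\mathbf j)-S_r(\mathbf i).$$

Given $\mathbf x$ and $\mathbf u$, these variables are Gaussian. By Eq. (13), up to errors $O(A)$,

$$\langle B\rangle=\mathrm{Var}\,B=\mathrm{Var}\,B_{\mathbf j}=2bn,\qquad \langle B_{\mathbf j}\rangle=\mathrm{Cov}(B,B_{\mathbf j})=0 . \tag{15}$$

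The rule can select a site in the shell only if some $B_{\mathbf j}\ge B$. For $d<b\le4d$, set $\kappa=\sqrt{d/b}\in[\frac12,1)$. The indicator of this event is at most

$$e^{(1-\kappa)(2b\kappa n-B)}+\sum_{\mathbf j}e^{\kappa B_{\mathbf j}-(1-\kappa)B-(2\kappa-1)2b\kappa n}. \tag{16}$$

The first term covers the case $B\le2b\kappa n$, and the sum covers the opposite case. There are $O(r^d)$ sites and $d=b\kappa^2$. By Eq. (15), both the first term and the sum have mean at most $e^{CA}r^{-b(1-\kappa)^2}=e^{CA}r^{-\theta}$.

For $b>4d$ we use instead $\sum_{\mathbf j}e^{(B_{\mathbf j}-B)/2}$, whose mean is at most $e^{CA}r^{d-b/2}$. Averaging over $\mathbf u$ with Eq. (12) and summing over dyadic $r\ge R/2$ proves the bound. These two upper bounds already establish $T_c$.

It remains to show that the exponents cannot be improved. For $b<d$ we keep the same rule and restrict attention to paths with $A\le A_0$, where $A_0$ is chosen so that they have probability at least $1/2$. Fix $t>\sqrt{d/b}$. Given $\mathbf x$ and $\mathbf u$, reweight the law of the field by $e^{(t-1)D}$, where $D=S_1(\mathbf i)-S_L(\mathbf i)$. By Eq. (13), the only change in Eq. (15) is that $\langle B\rangle=2tbn$.

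Choose $v$ with $2\sqrt{bd}<v<2tb$. Under the new law, the probability that $B<vn$, or that some $B_{\mathbf j}\ge vn$, is at most

$$C\big[r^{-(2tb-v)^2/4b}+r^{d-v^2/4b}\big].$$

This is summable over dyadic shells. The rule therefore succeeds with probability at least $1/2$ within a radius $R_0$ independent of $L$.

Let $V=\mathrm{Var}\,D=2b\ln L+O(1)$. By Chebyshev's inequality, $D$ lies within $2\sqrt V$ of its new mean with probability at least $3/4$. Undoing the reweighting gives

$$Q(R_0)\ge\tfrac18\exp\big[-\tfrac12(t-1)^2V-2(t-1)\sqrt V\big]=L^{-b(t-1)^2-o(1)} .$$

A ball of radius $R_0$ is covered by boundedly many balls of radius $R$, so the same power bounds $Q(R)$. Letting $t\downarrow\sqrt{d/b}$ completes the proof of Eq. (8).

For the lower bound in Eq. (9), we allow the rule to know $\mathbf u$ and the whole history of $\phi$, which can only increase $Q$. We again take $A\le A_0$. Place in $\Omega$ at least $c(L/R)^d$ disjoint pairs of cubes $I,I'$ of side $R$, the two members of a pair being a distance $3R$ apart. A ball of radius $R$ misses one cube of each pair. Equation (11) and translation invariance then give

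$$1-Q(R)\ge cR^{-d}\inf_{A\le A_0}\Big\langle\min\Big(\int_Ie^{X-bU}d\mathbf x,\int_{I'}e^{X-bU}d\mathbf x\Big)\Big\rangle_0 . \tag{17}$$

By Jensen's inequality, each integral is at least $\max_{\mathbf j}e^{X_{\mathbf j}-bU}$, where $X_{\mathbf j}$ is the mean of $X$ over a unit cell of the cube.

Split the field into independent parts $\phi^>+\phi^<$, with $\phi^>$ static and of covariance $2bK_0(r/R)$. This is possible because $1/R\ge k_c$. The dynamic field contributes at most $2bU_1=O(1)$ to any covariance. Hence Eq. (2) gives, for cells in $I\cup I'$,

$$\begin{aligned}0\le\mathrm{Cov}(X^>_{\mathbf j},X^>_{\mathbf k})&=2b\ln\frac R{1+|\mathbf j-\mathbf k|}+O(1),\\ \mathrm{Cov}(X^<_{\mathbf j},X^<_{\mathbf k})&=2b(\Lambda-\ln R)+O(1).\end{aligned} \tag{18}$$

The variables $X^<_{\mathbf j}$ and $X^<_{\mathbf k}$ have equal variances, so their sum and difference are independent. The difference has bounded variance. Writing their minimum as half the sum minus half the absolute difference, we find

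$$\big\langle\min(e^{X^<_{\mathbf j}},e^{X^<_{\mathbf k}})\big\rangle_0\,e^{-bU}\ge cR^{-b}.$$

We apply this to the cells that maximize $X^>$ in the two cubes. Let $\Pi$ be the probability that the maximum in one cube exceeds $v\ln R$. Increasing events of a Gaussian vector with nonnegative covariances are positively correlated [15], so both maxima exceed this level with probability at least $\Pi^2$. Thus

$$1-Q(R)\ge cR^{\,v-b-d}\inf_{A\le A_0}\Pi^2 . \tag{19}$$

We claim that $\Pi\ge R^{\,d-v^2/4b-o(1)}$ for $v\ge2\sqrt{bd}$. We use the customary comparison with a tree [16]. Fix a large even integer $N$ and put $h=\lfloor\log_NR\rfloor$. Keep the cells whose coordinates consist of $h$ even digits in base $N$. They are the leaves of a tree with branching number $(N/2)^d$. Two cells that first differ at digit $k$ are at least $N^{h-k}$ apart, so their covariance is at most $2b(k+1)\ln N+C$.

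Assign to each edge an independent centered normal variable of variance $2b\ln N$. Let $Z_{\mathbf j}$ be the sum along the branch to $\mathbf j$, plus a common variable of variance $4b\ln N+C$. The covariances of $Z$ dominate those of $X^>$. The variances become equal after independent noises of bounded variance are added to the $X^>_{\mathbf j}$. The probability that any of these noises exceeds $\epsilon\ln R$ is smaller than every power of $1/R$.

Slepian's inequality [17] states that, at equal variances, the Gaussian vector with smaller covariances has the stochastically larger maximum. It therefore suffices to bound the maximum of $Z$ from below. Follow the largest edge at each vertex. This edge exceeds $v'\ln N$, where $v'=v+2\epsilon$, with probability $N^{d-v'^2/4b-o(1)}$ as $N\to\infty$. The $h$ steps are independent, the common variable is positive with probability $1/2$, and $v'h\ln N\ge(v+\epsilon)\ln R$ for large $R$. Taking $R\to\infty$, then $N\to\infty$, then $\epsilon\to0$ proves the claim.

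The exponent in Eq. (19) is therefore $d+v-b-v^2/2b$. At $v=\max(2\sqrt{bd},b)$ it equals $-\theta$, which completes the proof of Eq. (9).

We now examine the consequences for experiment. For $^4$He, with $\sigma=3.7\times10^{-4}$ N/m and $1/k_c=0.51$ mm, a field of $3\times10^5$ V/m gives $\Delta=36$ mK. Equation (4) fixes the binding energy $|E_b|\simeq0.3$ K to within $0.4$ mK. The polaron forms, however, only at $T_c=36$ mK in the channel and at $18$ mK on the flat surface. For $^3$He at the same field, the channel value is about $86$ mK. The large logarithm in $E_b$ belongs to the long-wavelength part of the dimple, which accompanies the electron on both sides of $T_c$.

Equation (9) also yields a second temperature. The mean variance of $n_\xi$ stays bounded as $L\to\infty$ if $\theta>2$, because our rule $\hat{\mathbf x}$ does not depend on $R$. It diverges if $\theta<2$, because it is at least $R^2[1-Q(R)]$ with $R=L/5$. The root-mean-square localization length in the channel is thus microscopic below $T_c/6$. Between $T_c/6$ and $T_c$ it is dominated by rare distant excursions.

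The failure of the criterion $T\lesssim|E_b|$ is visible at realistic sizes. Take a classical surface and use Eq. (14) with $Y=0$ and $\nu=2$. For $b<1/3$, Eq. (2) and Jensen's inequality give

$$Q(R)^2\le\frac{2R}L\,\frac{\langle e^{3bU}\rangle_{\mu_0}}{\langle e^{bU}\rangle_{\mu_0}}\le\frac{2R}L\,\frac{1+(2/k_c)^{3b}\int_0^1\langle|\beta_s|^{-3b}\rangle\,ds}{(\sqrt3/k_c)^b}.$$

In the denominator we used $\iint\langle|\mathbf u_s-\mathbf u_t|^2\rangle_{\mu_0}\le1/3$. At $T=0.3$ K and the above field, $b=0.12$, $1/k_c\simeq9400$ thermal lengths, and the integral is $2.02$. Take $L=1/k_c$ and $R=0.11\ \mu$m, the ground-state localization length of Ref. [6]. Then $Q\lesssim0.1$, so even the best window of polaron size contains the electron at most about one time in ten.

Some limitations should be stated. The transition is sharp only when $L$ and $1/k_c$ are much larger than the thermal length, and in a real sample it is a crossover. It concerns the electron-surface correlation and implies no singularity of the free energy, so it does not conflict with the known absence of polaron phase transitions [18]. For $L>1/k_c$, Eq. (14) with $Y=0$ shows that the upper bound in Eq. (8) still holds. At fixed $k_c$, an arbitrarily long channel ionizes the polaron at any temperature.

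As in Ref. [6], we have treated one electron, kept only the coupling through the holding field, and ignored pinning of the surface at the channel walls. Pinning would shorten the range of the logarithm and broaden the crossover. We have not treated the point $T=T_c$, the mobility or the excitation spectrum.

In conclusion, the ripplonic polaron in a Q1D channel forms at $T_c=(eE_\perp)^2/4\pi\sigma$, independently of the electron mass, the confinement frequency and the ripplon inertia. The localization exponents on both sides are exact, and the hydrodynamic ground-state energy is determined within one percent of $T_c$. A search for the polaron requires temperatures almost an order of magnitude below the binding energy, and the channel gains a factor of two over the flat surface.

---

[1] V. B. Shikin and Yu. P. Monarkha, Sov. Phys. JETP **38**, 373 (1974); G. E. Marques and N. Studart, Phys. Rev. B **39**, 4133 (1989).

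[2] S. A. Jackson and P. M. Platzman, Phys. Rev. B **24**, 499 (1981).

[3] G. A. Farias, R. N. Costa Filho, F. M. Peeters, and N. Studart, arXiv:cond-mat/0104375.

[4] S. N. Klimin *et al.*, arXiv:1606.03283.

[5] V. V. Tatarskii, N. I. Shikina, and V. B. Shikin, Sov. Phys. JETP **55**, 444 (1982); Yu. Monarkha and K. Kono, *Two-Dimensional Coulomb Liquids and Solids* (Springer, 2004).

[6] S. S. Sokolov and N. Studart, arXiv:cond-mat/9901124.

[7] S. S. Sokolov, A. C. A. Ramos, and N. Studart, J. Phys.: Condens. Matter **12**, 7341 (2000).

[8] J. Dolbeault, R. L. Frank, and L. Jeanjean, arXiv:2107.00610.

[9] A. Blanchet, V. Calvez, and J. A. Carrillo, SIAM J. Numer. Anal. **46**, 691 (2008).

[10] R. Zamir, IEEE Trans. Inf. Theory **44**, 1246 (1998).

[11] J.-P. Kahane, Ann. Sci. Math. Québec **9**, 105 (1985).

[12] D. Carpentier and P. Le Doussal, Phys. Rev. E **63**, 026110 (2001).

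[13] R. G. Gallager, *Information Theory and Reliable Communication* (Wiley, 1968), Chap. 8; S. Arimoto, IEEE Trans. Inf. Theory **19**, 357 (1973). For the threshold with independent noise, see also L. Miolane, arXiv:1806.04343.

[14] R. P. Feynman, Phys. Rev. **97**, 660 (1955).

[15] L. D. Pitt, Ann. Probab. **10**, 496 (1982).

[16] M. Bramson and O. Zeitouni, Commun. Pure Appl. Math. **65**, 1 (2012).

[17] D. Slepian, Bell Syst. Tech. J. **41**, 463 (1962).

[18] B. Gerlach and H. Löwen, Rev. Mod. Phys. **63**, 63 (1991).
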